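\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calJ}{\mathcal{J}}

\title[Sharp genericity of contracting elements]{The sharp rate of genericity of fully irreducible and other contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sisto proved that simple random walks produce contracting elements outside an event of exponentially small probability. We study the optimal exponent. For every symmetric probability measure on $\Out(F_N)$, with no moment assumption, the probability that the walk is not fully irreducible decays at the rate given by the norm of the Markov operator on conjugacy classes of free factors. The same rate governs the probability that several independent walks fail to generate a free, purely fully irreducible subgroup. This follows from a general theorem, which also covers relatively hyperbolic groups, groups acting on trees, right-angled Artin groups and mapping class groups. For acylindrical actions, and for proper actions on proper $CAT(0)$ spaces, we show that a rate need not exist.
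\end{abstract}

\maketitle

\section{Introduction}

Informally, an element of a group is contracting if it has an axis that behaves like a geodesic in a hyperbolic space. Sisto \cite{Sis} made this precise using path systems, and introduced a weak variant for non-proper actions. We say ``contracting'' for both. He identified these elements in six classes: $\Out(F_N)$, relatively hyperbolic groups, graph manifold groups, mapping class groups, groups acting acylindrically on hyperbolic spaces, and groups acting properly on proper $CAT(0)$ spaces. His main theorem concerns a simple random walk on a non-elementary finitely generated subgroup containing a contracting element. It bounds the probability of being non-contracting at time $n$ by $Ce^{-n/C}$, for an unspecified $C$. We compute the exact exponential rate in the first four classes, and we show that in the last two it need not exist.

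Let $\mu$ be a probability measure on a countable group $G$, and let $Z_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. If $G$ acts on a non-empty countable set $\Omega$, the \emph{Markov operator} on $\ell^2(\Omega)$ and its spectral radius are
$$(M_\mu f)(\omega)=\sum_{g\in G}\mu(g)f(g^{-1}\omega),\qquad r(\mu)=\lim_{n}\|M_\mu^n\|^{1/n}.$$
For symmetric $\mu$ we have $r(\mu)=\|M_\mu\|$.

One way for $Z_n$ to be non-contracting is to fix a prescribed object, such as a free factor. There are infinitely many objects to choose from, but our main result says that this freedom gains only a subexponential factor.

\begin{thm}\label{main}
Let $G$, $\Omega$ and the meaning of ``contracting'' be as in one of the following cases.
\begin{enumerate}
\item $\Out(F_N)$, $N\geq3$; the conjugacy classes of non-trivial proper free factors; fully irreducible.
\item A finitely generated group hyperbolic relative to $P_1,\dots,P_m$, $m\geq1$; the set $\bigsqcup G/P_i$; of infinite order and not conjugate into any $P_i$.
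\item A countable group acting on a countable tree, for instance a graph manifold group acting on its Bass--Serre tree; the vertices; acting hyperbolically.
\item A right-angled Artin group whose finite defining graph is connected and has an edge; the cosets of the join subgroups; of rank one.
\item The mapping class group of a surface of genus $g$ with $p$ punctures, $3g+p\geq5$; the essential simple closed curves; pseudo-Anosov.
\end{enumerate}
Let $\mu$ be any probability measure on $G$, and let $k\geq 1$. Let $p_n$ be the probability that $k$ independent copies of $Z_n$ fail to be a basis of a free group whose non-trivial elements are all contracting. Then $\limsup p_n^{1/n}\leq r(\mu)$. If $\mu$ is symmetric, then
$$\lim_{n\to\infty}p_{2n}^{1/2n}=\|M_\mu\|=\sup_{\omega\in\Omega}\lim_{n\to\infty}\PP[Z_{2n}\omega=\omega]^{1/2n}.$$
\end{thm}

For $k=1$, $p_n$ is the probability that $Z_n$ is not contracting. Nothing is assumed about the moments of $\mu$ or about the subgroup $H$ generated by its support. In particular, all simple random walks on subgroups of these groups are covered. One has $r(\mu)<1$ as soon as $H$ contains two independent loxodromic isometries of the relevant hyperbolic graph (Lemma \ref{spectral}).

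Theorem \ref{main} follows from a statement about actions on hyperbolic graphs. Its hypothesis (Definition \ref{compdef}) asks for a compact $G$-space in which each point either singles out some elements of $\Omega$ or lies over an amenable boundary. Write $\tau(g)=\lim d(o,g^no)/n$ for the translation length, where $o$ is a base vertex. Call $(a_1,\dots,a_k)\in G^k$ \emph{Schottky} if every reduced word of length $l$ in the $a_i^{\pm1}$ moves $o$ by at least $l$.

\begin{thm}\label{general}
Suppose that the action of the countable group $G$ on the hyperbolic graph $X$ has an $\Omega$-compactification. Let $\mu$ be any probability measure on $G$, and let $Z_n^1,\dots,Z_n^k$ be independent copies of $Z_n$. Then
\begin{enumerate}[(a)]
\item $\displaystyle\lim_{\epsilon\to0}\limsup_{n\to\infty}\PP[\tau(Z_n)\leq\epsilon n]^{1/n}\leq r(\mu)$,
\item $\displaystyle\limsup_{n\to\infty}\PP[(Z_n^1,\dots,Z_n^k)\text{ is not Schottky}]^{1/n}\leq r(\mu)$.
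\end{enumerate}
Both are equalities if $\mu$ is symmetric and no loxodromic element fixes a point of $\Omega$.
\end{thm}

One would like an exact rate in the full generality of Sisto's theorem. This is impossible, already in his two remaining classes.

\begin{thm}\label{norate}
Let $Z_n$ be the simple random walk on a basis of the free group $F$ of rank $25$. There are an acylindrical action of $F$ on a hyperbolic graph, and a proper action of $F$ on a locally finite $CAT(0)$ square complex, both with contracting elements, for which $p_n=\PP[Z_n\text{ is not contracting}]$ satisfies
$$\liminf p_{2n}^{1/2n}=\frac{7}{25},\qquad \limsup p_{2n}^{1/2n}\geq\frac{11}{25}.$$
\end{thm}

Exponential decay goes back to Rivin \cite{Riv} and Maher \cite{Mah}. After \cite{Sis}, it was extended to general actions on hyperbolic spaces by Maher and Tiozzo \cite{MT}, and moment assumptions were removed through the work of Gou\"ezel \cite{Gou} and Choi \cite{Cho}. Random subgroups are studied in \cite{TT,MS,Cho}, and genericity in balls in \cite{Cho2,DY}. These results do not identify the exponent. The closest earlier work is that of Boulanger, Mathieu, Sert and Sisto \cite{BMSS}, who prove a large deviation principle for $\tau(Z_n)/n$ when $\mu$ is non-elementary with bounded support. For symmetric $\mu$, Theorem \ref{general} computes the value at $0$ of their rate function in all the cases above.

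The proof runs as follows. We condition on the bad event and look at the path from its position at a random time. Either we see elements of $\Omega$ which stay in view for a long time, or we see a point at infinity which is determined both by the past and by the future of the path. In both cases the conditioning costs at least $-\log r(\mu)$ units of relative entropy per step. The geometric input is boundary amenability \cite{Oza,Kid,Ham,BGH}, in a form modelled on the axioms of Guirardel, Horbez and L\'ecureux \cite{GHL}. No distance formula is needed, which is why the argument applies to $\Out(F_N)$.

Here are two special cases of the formula.

\begin{cor}\label{cor}
In Theorem \ref{main}, let $\mu$ be symmetric with support generating $H$.
\begin{itemize}
\item If the stabilizers in $H$ of the points of $\Omega$ are amenable, then $p_{2n}$ and $\PP[Z_{2n}=1]$ have the same exponential rate.
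\item If $H=\Out(F_N)$, then the rate is the largest of the spectral radii of the $N-1$ walks induced on the classes of free factors of rank $1,\dots,N-1$.
\end{itemize}
\end{cor}

We do not estimate the subexponential factor. For non-symmetric $\mu$ we only obtain the upper bound, and the Appendix shows that neither $r(\mu)$ nor the rate of return gives the answer in general.

\subsection*{Outline}
Section \ref{defs} fixes the definitions, and Section \ref{eg} checks them in the five cases of Theorem \ref{main}. Section \ref{anchors} contains the geometric part of the argument. Theorems \ref{main} and \ref{general} are proved in Section \ref{rw}, and Theorem \ref{norate} in Section \ref{counter}.

\section{Definitions and first properties}\label{defs}

Let the countable group $G$ act on a connected graph $X$ with base vertex $o$. We write $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$, and assume that $X$ is $\delta$-hyperbolic:
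$$(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta\qquad\text{for all }x,y,z,w\in X.$$
We often use the identity $(x|y)_w+(x|w)_y=d(w,y)$. An element $g$ is \emph{loxodromic} if $\tau(g)>0$. The next two lemmas are standard.

\begin{lemma}\label{chain}
Let $y_0,\dots,y_l\in X$. Set $q_i=(y_{i-1}|y_{i+1})_{y_i}$ for $0<i<l$, and $q_0=q_l=0$. If $\theta>0$ and $d(y_i,y_{i+1})\geq q_i+q_{i+1}+2\delta+\theta$ for all $i$, then $d(y_0,y_l)\geq\theta l$.
\end{lemma}

\begin{proof}
We claim that $(y_0|y_{i+1})_{y_i}\leq q_i+\delta$. This is clear for $i=1$. If it holds for $i-1$, then $(y_0|y_{i-1})_{y_i}\geq d(y_{i-1},y_i)-q_{i-1}-\delta>q_i+\delta$, and hyperbolicity gives it for $i$. Hence
$$d(y_0,y_l)=\sum_{i=0}^{l-1}d(y_i,y_{i+1})-2\sum_{i=1}^{l-1}(y_0|y_{i+1})_{y_i}\geq\theta l.\qedhere$$
\end{proof}

Set $\chi(g)=d(o,go)-2(go|g^{-1}o)_o$.

\begin{lemma}\label{almostfixed}
We have $\chi(g)\leq\tau(g)+2\delta$, and there is a vertex $p$ with $d(p,gp)\leq\max\{\chi(g),0\}+4\delta+1$.
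\end{lemma}

\begin{proof}
If $\chi(g)>2\delta$, apply Lemma \ref{chain} to $y_i=g^io$ with $\theta=\chi(g)-2\delta$. This gives the first claim. If $x$ is the midpoint of a geodesic $[o,go]$, then
$$(x|g^{-1}x)_o\geq\min\{d(o,go)/2,(go|g^{-1}o)_o\}-2\delta.$$
So $d(x,g^{-1}x)\leq\max\{0,\chi(g)\}+4\delta$. Let $p$ be a vertex closest to $x$.
\end{proof}

We now give the main definition.

\begin{defn}\label{compdef}
An \emph{$\Omega$-compactification} of the action consists of a compact metrizable space $K$ on which $G$ acts by homeomorphisms, a point $\kappa\in K$, an invariant Borel partition $K=K_0\sqcup K_\infty$, a standard Borel $G$-space $\Delta$, and equivariant Borel maps
$$\beta:K_0\to\Prob(\Omega),\qquad\pi:K_\infty\to\Delta,$$
with the following properties.
\begin{enumerate}
\item[(C1)] If $g_i\kappa\to z\in K_\infty$, then $d(o,g_io)\to\infty$. If moreover $h_i\kappa\to z'\in K_\infty$ and $(g_io|h_io)_o\to\infty$, then $\pi(z)=\pi(z')$.
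\item[(C2)] For each probability measure $\nu$ on $\Delta$ there are Borel maps $P_j:\Delta\to\Prob(\Omega)$ such that $\int\|P_j(g\xi)-gP_j(\xi)\|_1\,d\nu(\xi)\to0$ for every $g\in G$.
\end{enumerate}
\end{defn}

Condition (C1) holds if $\Delta=\partial X$ and $g_i\kappa\to z\in K_\infty$ implies $g_io\to\pi(z)$. Condition (C2) holds if the action on $\Delta$ is Borel amenable, or just amenable for every quasi-invariant measure. Indeed, amenability provides such maps with values in $\Prob(G)$ \cite{ADR}. One uses a quasi-invariant measure dominating a multiple of $\nu$, and composes with an orbit map $G\to\Omega$.

The following facts are classical, see \cite{Kes} for the regular representation.

\begin{lemma}\label{spectral}
If $\mu$ is symmetric, then $\|M_\mu\|=\sup_\omega\lim_n\PP[Z_{2n}\omega=\omega]^{1/2n}$. For arbitrary $\mu$, we have $r(\mu)<1$ if the group $H$ generated by the support contains two independent loxodromic elements and no loxodromic element fixes a point of $\Omega$.
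\end{lemma}

\begin{proof}
For symmetric $\mu$, the $2n$-th root of $\langle M_\mu^{2n}1_\omega,1_\omega\rangle$ tends to the largest absolute value in the support of the spectral measure of $1_\omega$. These vectors span a dense subspace, which gives the first claim.

If $r(\mu)=1$, there are $|\lambda|=1$ and unit vectors $f_i$ with $\|M_\mu f_i-\lambda f_i\|\to0$. Then $\|gf_i-\lambda f_i\|\to0$ whenever $\mu(g)>0$, so the $|f_i|$ are almost $H$-invariant. But $H$ contains a purely loxodromic free group of rank $2$. This non-amenable group acts freely on $\Omega$, a contradiction.
\end{proof}

Finally, we recall relative entropy, $\D(\nu\|\nu')=\int\log(d\nu/d\nu')\,d\nu\in[0,\infty]$. Let $g$ be a random element of a countable set carrying a probability measure $\phi$, and let $z$ be a random point of a standard Borel space. We write
$$\D_\phi(g|z)=\mathbb{E}\,\D\big(\mathrm{law}(g|z)\,\|\,\phi\big)=\D\big(\mathrm{law}(g,z)\,\|\,\phi\otimes\mathrm{law}(z)\big).$$
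We use the chain rule and the following standard properties, see for instance \cite{DE}.
\begin{enumerate}
\item[(E1)] For measurable maps $f,f'$ we have $\D_{f_*\phi}(f(g)|f'(z))\leq\D_\phi(g|z)$.
\item[(E2)] If $\iota$ takes at most $q$ values, then $\D_\phi(g|z,\iota)\leq\D_\phi(g|z)+\log q$.
\item[(E3)] For every set $S$ we have $\D_\phi(g|z)\geq\PP[g\in S]\log(1/\phi(S))-\log2$.
\item[(E4)] If $z$ takes values in a compact metric space, then $\D_\phi(g|z)$ is lower semicontinuous under convergence in law of $(g,z)$.
\end{enumerate}

\section{Examples}\label{eg}

This section proves the following.

\begin{prop}\label{examples}
In each case of Theorem \ref{main}, $G$ has an action on a hyperbolic graph with an $\Omega$-compactification, such that loxodromic elements are contracting. Moreover, contracting elements fix no point of $\Omega$.
\end{prop}

Except in case (4), the two assertions about elements will be immediate: a non-contracting element has a power fixing a vertex of $X$, and an element fixing a point of $\Omega$ is non-contracting by definition.

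\subsection{\texorpdfstring{$\Out(F_N)$}{Out(FN)}}
Let $X$ be the free factor graph, which is hyperbolic \cite{BF}. Let $K$ be the compactification of projectivized Outer space, $\kappa$ a rose, $K_\infty$ the set of arational trees, and $\Delta=\partial X$. We use three known results.
\begin{itemize}
\item There is a continuous equivariant map $\pi:K_\infty\to\partial X$ such that, if points of Outer space converge to $z\in K_\infty$, then their projections to $X$ converge to $\pi(z)$ \cite{BR}.
\item The set $K_\infty$ is Borel, and there is an equivariant Borel map from its complement to the non-empty finite subsets of $\Omega$. This is the compatibility property verified in \cite{GHL}, which rests on \cite{Rey}.
\item The action on $\partial X$ is Borel amenable \cite[Theorem 6.4]{BGH}, \cite[Proposition 7.2]{GHL}.
\end{itemize}
The first gives (C1), since $g\kappa$ projects uniformly close to $go$. The second gives $\beta$, by taking uniform measures. The third gives (C2).

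\subsection{Relatively hyperbolic groups and trees}
A graph is \emph{uniformly fine} if, for each $l$, the number of circuits of length $l$ through an edge is uniformly bounded. Trees are uniformly fine and hyperbolic, and so is the coned-off Cayley graph of a relatively hyperbolic group \cite{Bow}.

Let $X$ be a countable uniformly fine hyperbolic graph with vertex set $V$. Bowditch \cite[Section 8]{Bow} puts a compact metrizable topology on $K=V\sqcup\partial X$. Vertices converging in $K$ to a point of $\partial X$ also converge to it in the sense of Gromov, see the discussion after \cite[Theorem 6]{Oza}. Take $\kappa=o$, $K_0=V$, $K_\infty=\Delta=\partial X$ and $\pi=\mathrm{id}$, and let $\beta(v)$ be the point mass at $v$. Then (C1) holds.

By \cite[Lemma 8]{Oza} there are equivariant Borel maps $Q_j:V\times\partial X\to\Prob(V)$ with $\sup_\xi\|Q_j(x,\xi)-Q_j(x',\xi)\|_1\to0$ for all $x,x'\in V$. So $P_j=Q_j(o,\cdot)$ satisfies (C2), and we have a $V$-compactification. This settles case (3). In case (2) we have $V=G\sqcup\Omega$. We push measures forward by the equivariant map $V\to\Omega$ which is the identity on $\Omega$ and sends $g\in G$ to its coset of the first peripheral subgroup.

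\subsection{Right-angled Artin groups}
Let $\calJ$ be the collection of the vertex sets $J$ of the defining graph that span a join of two non-empty subgraphs. Then $\Omega=\bigsqcup_{J\in\calJ}G/\langle J\rangle$. By our assumption, $\calJ$ contains the star of each vertex. Fix orders on $\calJ$ and on the generators.

Let $Y$ be the universal cover of the Salvetti complex, with vertex set $G$. Its hyperplanes are labelled by generators, and crossing hyperplanes have adjacent labels. Let $X$ be the contact graph, whose vertices are the hyperplanes, two being adjacent when their carriers meet. It is a quasi-tree \cite{Hag}. Let $o$ be a hyperplane whose carrier contains $1$.

An element has rank one if and only if it fixes no point of $\Omega$ \cite{BC}. For $J\in\calJ$, the hyperplanes meeting the product subcomplex spanned by $\langle J\rangle$ form a $\langle J\rangle$-invariant set of diameter at most $2$ in $X$. Hence loxodromic elements have rank one.

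If a hyperplane neither equals nor crosses $W$, then its carrier lies on one side of $W$. This has the following consequence.
\begin{enumerate}
\item[$(*)$] If $W$ separates $g$ from $h$, then every path in $X$ from $go$ to $ho$ contains a hyperplane that equals or crosses $W$.
\end{enumerate}

Let $K$ be the Roller compactification of $Y$, that is, the closure of $G$ in the space of orientations of the hyperplanes, and let $\kappa=1$. Each $z\in K\setminus G$ is the limit of a combinatorial geodesic ray from $1$. Let $J(z)$ be the set of generators labelling infinitely many of the hyperplanes that separate $1$ from $z$. Then $J(gz)=J(z)$. Let $K_0$ consist of the $z$ for which $J(z)$ lies in some $J\in\calJ$. Given such a $z$, take the first such $J$. The vertices that are separated from $z$ only by hyperplanes with label in $J$ form a coset of $\langle J\rangle$. We let $\beta(z)$ be the point mass at this coset.

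Let $\Delta=K_\infty$ and $\pi=\mathrm{id}$, and consider $z\in K_\infty$. The set $J(z)$ has at least two elements and is connected in the complement of the defining graph. Choose a closed walk in the complement, of length $l$, whose vertex set is $J(z)$. Along a ray to $z$, choose successive hyperplanes $W_0,W_1,\dots$ whose labels follow this walk periodically. Consecutive ones are disjoint, so they form a nested sequence. A hyperplane crossing two of $W_0,W_l,W_{2l},\dots$ would cross all the $W_i$ in between. Its label would then be adjacent to all of $J(z)$, which is impossible.

If $g_i\to z$, more and more of the $W_{jl}$ separate $1$ from $g_i$. So $d(o,g_io)\to\infty$ by $(*)$. If $h_i\to z'\neq z$, some hyperplane $W$ separates $g_i$ from $h_i$ for all large $i$. Then $(g_io|h_io)_o\leq d(o,W)+1$, again by $(*)$. This proves (C1).

For (C2), let $v$ be the first element of $J(z)$. The hyperplanes labelled $v$ that separate $1$ from $z$ form a nested sequence. The carrier of each determines a coset of the subgroup generated by the star of $v$. Let $P_j(z)$ be the image in $\Omega$ of the uniform measure on the first $j$ of them. Replacing $1$ by $g^{-1}$ adds or removes at most $|g|$ terms of the sequence. So $\|P_j(gz)-gP_j(z)\|_1=O(|g|/j)$.

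\subsection{Mapping class groups}
Let $X$ be the curve graph, which is hyperbolic \cite{MM}. Let $K$ be the Thurston compactification of Teichm\"uller space, and $\kappa$ an interior point. Let $K_\infty$ consist of the projective measured laminations that have positive intersection with every curve. The projection from Teichm\"uller space to $X$ extends continuously to an equivariant map $\pi:K_\infty\to\Delta=\partial X$ \cite{Kla}, which gives (C1). The action on $\partial X$ is amenable for every quasi-invariant measure \cite{Kid,Ham}, which gives (C2).

For an interior point $z$, let $\beta(z)$ be uniform on its shortest curves. For a lamination $z\in K_0$, consider the curves that have zero intersection with $z$, and let $\beta(z)$ be uniform on those among them that cross none of the others. These form a multicurve. It is non-empty, as it contains the closed leaves of $z$ and the essential boundary curves of the subsurfaces filled by its other components. This completes the proof of Proposition \ref{examples}.

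\section{Construction of anchors}\label{anchors}

This section is deterministic. For a word $(s_1,\dots,s_n)\in G^n$ we write $Z_t=s_1\cdots s_t$ and $x_t=Z_to$.

Call $g,h\in G$ \emph{parallel} if
$$(go|ho)_o\geq\tfrac12\min\{d(o,go),d(o,ho)\}-6\delta-2.$$
Let $R\subseteq\{0,\dots,n\}$ contain $0$ and $n$, and let $u,v\in G$. For $0\leq t\leq n$ set $t^-=\max(R\cap[0,t])$ and $t^+=\min(R\cap[t,n])$. The \emph{past anchors} and the \emph{future anchors} at time $t$ are, respectively,
$$Z_t^{-1}Z_{t^-},\ \ Z_t^{-1}u\qquad\text{and}\qquad Z_t^{-1}Z_{t^+},\ \ Z_t^{-1}Z_nv.$$
For fixed $(R,u,v)$, the former depend only on $s_1,\dots,s_t$, and the latter only on $s_{t+1},\dots,s_n$.

\begin{defn}
The word is \emph{$(R,u,v)$-anchored} if at every time some past anchor is parallel to some future anchor.
\end{defn}

The condition is automatic at times $t\in R$. We will check it using the following immediate inequality:
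\begin{equation}\label{lower}
d(y,p)\leq d(x,p)\quad\Longrightarrow\quad d(x,p)\geq(y|p)_x\geq\tfrac12d(x,y).
\end{equation}
As in \cite{Sis,BMSS}, we are free to permute words cyclically.

\begin{lemma}\label{cyclic}
Suppose that $d(p,Z_np)\leq T$ for some vertex $p$. Then some cyclic permutation of the word is $(R,1,1)$-anchored for a set $R$ with $|R|\leq3T+2$.
\end{lemma}

\begin{proof}
Extend the path by $x_{t+n}=Z_nx_t$, and set $f(t)=d(x_t,p)\in\mathbb Z$. Then $|f(t+n)-f(t)|\leq T$. Permute cyclically so as to start at a time where $f$ is minimal on $\{0,\dots,n-1\}$, and translate $p$ accordingly. We then have $f\geq f(0)-T$ on $\{0,\dots,n\}$, and $f(n)\leq f(0)+T$.

Call $t\in\{0,\dots,n\}$ a left record if $f(t)<f(s)$ for all $0\leq s<t$, and a right record if $f(t)<f(s)$ for all $t<s\leq n$. There are at most $T+1$ left records and $2T+1$ right records. Let $R$ be the set of all records.

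Let $t\notin R$. If $t^-$ is a right record, then $f(t^-)<f(t)$. Otherwise it is the last left record up to time $t$, so it minimizes $f$ on $[0,t]$. In both cases $f(t^-)\leq f(t)$, and symmetrically $f(t^+)\leq f(t)$. By \eqref{lower} and hyperbolicity,
$$(x_{t^-}|x_{t^+})_{x_t}\geq\tfrac12\min\{d(x_t,x_{t^-}),d(x_t,x_{t^+})\}-\delta.\qedhere$$
\end{proof}

The next lemma deals with a word that is entirely cancelled by two given elements.

\begin{lemma}\label{swallow}
Suppose that $a=Z_n$ satisfies
\begin{equation}\label{swallowed}
d(o,ao)\leq(ao|uo)_o+(a^{-1}o|vo)_o+3\delta+1.
\end{equation}
Then the word is $(R,u,v)$-anchored for a set $R$ with $|R|\leq3$.
\end{lemma}

\begin{proof}
Let $p$ be the vertex at distance $\lfloor(ao|uo)_o\rfloor$ from $o$ on a geodesic $[o,ao]$. By hyperbolicity $(p|uo)_o\geq d(o,p)-\delta$, that is, $(o|uo)_p\leq\delta$. By \eqref{swallowed} we have $(o|avo)_{ao}\geq d(p,ao)-3\delta-2$, and in the same way we get $(ao|avo)_p\leq4\delta+2$.

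Thus, for each $t$, each of the pairs $\{o,uo\}$ and $\{ao,avo\}$ contains a point $y$ with $(x_t|y)_p\leq5\delta+2$. Equivalently, $(y|p)_{x_t}\geq d(x_t,p)-5\delta-2$. Let $t_0$ minimize $d(x_t,p)$ on $\{0,\dots,n\}$. By \eqref{lower} and hyperbolicity,
$$(y|x_{t_0})_{x_t}\geq\tfrac12d(x_t,x_{t_0})-6\delta-2.$$
Take $R=\{0,t_0,n\}$, and use the first pair for $t<t_0$ and the second for $t>t_0$.
\end{proof}

These are the only two obstructions to ping-pong.

\begin{lemma}\label{pingpong}
If $(a_1,\dots,a_k)$ is not Schottky, then for some $i$ either $\chi(a_i)\leq2\delta+1$, or $a=a_i$ satisfies \eqref{swallowed} for some $u,v\in\{a_j^{\pm1}:j\neq i\}$.
\end{lemma}

\begin{proof}
The hypothesis of Lemma \ref{chain}, with $\theta=1$, fails for the orbit points along some reduced word. So there are formal letters $a$, $b\neq a$ and $c\neq a^{-1}$ with
$$d(o,ao)<(ao|bo)_o+(a^{-1}o|co)_o+2\delta+1.$$
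(At an end of the word, take $b=a^{-1}$ or $c=a$.) Up to inverting $a$ and exchanging $b$ and $c$, we have $a=a_i$. Set $S=(ao|a^{-1}o)_o$. If both products above are at most $S$, then $\chi(a)\leq2\delta+1$.

Otherwise suppose that $(a^{-1}o|co)_o>S$, the other case being symmetric. Then $c\neq a^{\pm1}$. If also $b\neq a^{-1}$, take $u=b$ and $v=c$. If $b=a^{-1}$, then $(ao|co)_o\geq S-\delta=(ao|bo)_o-\delta$, and we take $u=v=c$.
\end{proof}

\section{Random walks}\label{rw}

Throughout this section we fix an $\Omega$-compactification and a probability measure $\mu$ on $G$.

\subsection{One point at infinity}
The next lemma is an entropy form of Kuhn's weak containment theorem for amenable actions \cite{Kuh}, relative to $\Omega$.

\begin{lemma}\label{boundary}
Let $(g,\xi)$ be a random element of $G\times\Delta$, and let $\phi$ be a probability measure on $G$. Then
$$\D_\phi(g|\xi)+\D_\phi(g|g^{-1}\xi)\geq-2\log\|M_\phi\|.$$
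\end{lemma}

\begin{proof}
For probability measures $\sigma_1,\sigma_2$ with densities $f_1,f_2$ with respect to a common measure, let $A(\sigma_1,\sigma_2)=\int\sqrt{f_1f_2}$. For any probability measure $\sigma$, Jensen's inequality gives
$$\D(\sigma\|\sigma_1)+\D(\sigma\|\sigma_2)\geq-2\log A(\sigma_1,\sigma_2).$$
Let $\sigma,\nu,\nu'$ be the laws of $(g,\xi)$, $\xi$ and $g^{-1}\xi$. Let $\sigma_1=\phi\otimes\nu$, and let $\sigma_2$ be the image of $\phi\otimes\nu'$ under the bijection $(h,x)\mapsto(h,hx)$. The two relative entropies are then those in the statement, and $A(\sigma_1,\sigma_2)=\sum_h\phi(h)A(\nu,h\nu')$. It remains to bound this sum by $\|M_\phi\|$.

Take $P_j$ as in (C2) for $\nu'$, and write $P_j\nu=\int P_j\,d\nu\in\Prob(\Omega)$. Insert $1=\sum_\omega P_j(\cdot)(\omega)$ in the integral defining $A$, and apply Cauchy--Schwarz to each term. This gives
$$A(\nu,h\nu')\leq\Big\langle\sqrt{P_j\nu},\sqrt{P_j(h\nu')}\Big\rangle.$$
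Set $\epsilon_j(h)=\|P_j(h\nu')-hP_j\nu'\|_1\leq2$, which tends to $0$ by (C2). Since $\|\sqrt f-\sqrt{f'}\|_2^2\leq\|f-f'\|_1$ for non-negative $f,f'$, we get
$$\sum_h\phi(h)A(\nu,h\nu')\leq\Big\langle\sqrt{P_j\nu},M_\phi\sqrt{P_j\nu'}\Big\rangle+\sum_h\phi(h)\sqrt{\epsilon_j(h)}.$$
The first term is at most $\|M_\phi\|$, and the second tends to $0$.
\end{proof}

\subsection{Few anchored words}
This is the key estimate. Note that it is uniform in $u$ and $v$.

\begin{prop}\label{key}
For each $r'>r(\mu)$ there is $\epsilon>0$ such that, for all $n$, all $R$ with $|R|\leq\epsilon n$ and all $u,v\in G$,
$$\PP[(s_1,\dots,s_n)\text{ is }(R,u,v)\text{-anchored}]\leq(r')^n.$$
\end{prop}

\begin{proof}
Suppose not, and set $c=-\log r'$. Then there is a sequence of quadruples $(n,R,u,v)$ with $|R|/n\to0$, and hence $n\to\infty$, for which the event in the statement has probability greater than $e^{-cn}$. We will show that $c\geq-\log r(\mu)$, a contradiction. From now on $(s_1,\dots,s_n)$ is conditioned on this event, so its law has relative entropy at most $cn$ with respect to $\mu^{\otimes n}$.

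\medskip
\emph{Step 1: the limit of the anchors.}
Let $\zeta_t^-\in K^2$ and $\zeta_t^+\in K^2$ be the images of $\kappa$ under the past and the future anchors at time $t$, and let $\zeta_t=(\zeta_t^-,\zeta_t^+)$. Choose $t$ uniformly in $\{0,\dots,n\}$, independently of the word. After passing to a subsequence, the law of $\zeta_t$ converges to a probability measure $\sigma$ on $K^2\times K^2$.

Let $\mathcal C$ be the closure of $\{(g\kappa,h\kappa):g,h\text{ parallel}\}$. Consider the points $(z^-,z^+)$ such that $(z_i^-,z_j^+)\in\mathcal C$ for some $i,j\in\{1,2\}$. They form a closed set containing every $\zeta_t$, so this set has full $\sigma$-measure. If $(z,z')\in\mathcal C$ and $z,z'\in K_\infty$, then $\pi(z)=\pi(z')$. Indeed, along approximating parallel pairs both distances from $o$ diverge by (C1). Hence so do the Gromov products, and the second part of (C1) applies.

We can therefore define the \emph{type} $\iota$ of $\sigma$-almost every point. It is $0$ if one of the four coordinates lies in $K_0$. Otherwise it is the first pair $(i,j)$ with $\pi(z_i^-)=\pi(z_j^+)$. The type is Borel and $G$-invariant, and takes at most five values.

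\medskip
\emph{Step 2: the cost of a block.}
Fix $L\geq1$ and let $\phi=\mu^{*L}$, so that $M_\phi=M_\mu^L$. We claim that there is a random pair $(g,\zeta)\in G\times K^4$ such that both $\zeta$ and $g^{-1}\zeta$ have law $\sigma$, and
\begin{equation}\label{cost}
\D_\phi(g|\zeta^-)\leq cL,\qquad\D_\phi(g|g^{-1}\zeta^+)\leq cL.
\end{equation}

Set $g_t=s_{t+1}\cdots s_{t+L}$ and $d_j=\D_\mu(s_j|s_1,\dots,s_{j-1})\geq0$. The chain rule gives $\sum_jd_j\leq cn$. For fixed $t$, the point $\zeta_t^-$ is a function of $s_1,\dots,s_t$. So the chain rule and (E1) give
$$\D_\phi(g_t|\zeta_t^-)\leq d_{t+1}+\dots+d_{t+L}.$$
Now let $t$ be uniform in $\{0,\dots,n-L\}$. Averaging, and then forgetting $t$ by (E1), we get $\D_\phi(g_t|\zeta_t^-)\leq cLn/(n-L+1)$. The same bound holds for $\D_\phi(g_t|\zeta_{t+L}^+)$, by the chain rule in the reverse order.

By (E3), applied to complements of finite sets, the laws of $g_t$ are tight. So along a further subsequence $(g_t,\zeta_t,\zeta_{t+L})$ converges in law to some $(g,\zeta,\zeta')$. The laws of $t$ and $t+L$ are within $L/n$ in total variation of the uniform law used in Step 1. Hence $\zeta$ and $\zeta'$ have law $\sigma$. The closed condition $\zeta_{t+L}=g_t^{-1}\zeta_t$ holds whenever $[t,t+L]$ misses $R$, which has probability tending to $1$. So $\zeta'=g^{-1}\zeta$ almost surely, and (E4) gives \eqref{cost}.

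\medskip
\emph{Step 3: every type is expensive.}
Set $\lambda_L=-\log\|M_\mu^L\|\geq0$. For a type $y$ of positive probability, let $E_y$ be the value of $\D_\phi(g|\zeta^-)+\D_\phi(g|g^{-1}\zeta^+)$ computed conditionally on $\iota(\zeta)=y$. By \eqref{cost} and (E2),
\begin{equation}\label{types}
\sum_y\sigma(\iota=y)E_y\leq2cL+2\log5.
\end{equation}

Suppose that $y=(i,j)$. Then $\xi=\pi(\zeta_i^-)$ is a function of $\zeta^-$, and $g^{-1}\xi=\pi(g^{-1}\zeta_j^+)$ is a function of $g^{-1}\zeta^+$. So (E1) and Lemma \ref{boundary} give $E_y\geq2\lambda_L$.

Suppose that $y=0$. Let $\beta(\zeta)$ be the image under $\beta$ of the first coordinate of $\zeta$ that lies in $K_0$. This is equivariant in $\zeta$. Fix $0<\eta<1/2$. There is a non-empty finite set $B\subseteq\Omega$ such that $\beta(\zeta)(B)>1/2$ with conditional probability at least $1-\eta$. It depends on $\sigma$ and $\eta$, but not on $L$. As the type is invariant, $g^{-1}\zeta$ and $\zeta$ have the same conditional law. So with conditional probability at least $1-2\eta$, the measure $\beta(\zeta)$ gives mass greater than $1/2$ to both $B$ and $gB$, and then these sets meet. On the other hand,
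$$\phi\{h:hB\cap B\neq\emptyset\}\leq\langle M_\phi1_B,1_B\rangle\leq|B|e^{-\lambda_L}.$$
Applying (E3) to both terms of $E_0$, we get
$$E_0\geq2(1-2\eta)\lambda_L-2\log(2|B|).$$

Substituting in \eqref{types}, we obtain $cL\geq(1-2\eta)\lambda_L-C$, with $C$ independent of $L$. Divide by $L$, let $L\to\infty$, and then let $\eta\to0$. This gives $c\geq-\log r(\mu)$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $r'>r(\mu)$. Suppose that $\chi(Z_n)\leq\epsilon n$, with $n$ large in terms of $\epsilon$. By Lemmas \ref{almostfixed} and \ref{cyclic}, one of the $n$ cyclic permutations of the word is $(R,1,1)$-anchored with $|R|\leq4\epsilon n$. Each of these permutations has law $\mu^{\otimes n}$. There are at most $e^{h(\epsilon)n}$ such sets $R$, where $h(\epsilon)\to0$ as $\epsilon\to0$. So, for small $\epsilon$ and large $n$, Proposition \ref{key} gives
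\begin{equation}\label{chibound}
\PP[\chi(Z_n)\leq\epsilon n]\leq ne^{h(\epsilon)n}(r')^n.
\end{equation}
Since $\chi\leq\tau+2\delta$ and $r'$ is arbitrary, (a) follows.

For (b) we use Lemma \ref{pingpong}. The first alternative is controlled by \eqref{chibound}. For the second, fix $i$ and condition on the other $k-1$ walks. This leaves at most $4k^2$ pairs $(u,v)$, and Lemma \ref{swallow} leaves at most $n+1$ sets $R$. By Proposition \ref{key}, the second alternative has probability at most $4k^3(n+1)(r')^n$ for large $n$.

If no loxodromic element fixes a point of $\Omega$, both events have probability at least $\PP[Z_n\omega=\omega]$ for every $\omega$. For symmetric $\mu$, Lemma \ref{spectral} then gives the reverse inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A Schottky tuple is a basis of a free group whose non-trivial elements are loxodromic. So the upper bound follows from Proposition \ref{examples} and Theorem \ref{general}(b). Also $p_n\geq\PP[Z_n\omega=\omega]$ for every $\omega\in\Omega$, and Lemma \ref{spectral} gives the limit for symmetric $\mu$.
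\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Decompose $\ell^2(\Omega)$ along the $H$-orbits. If the stabilizers are amenable, each summand is weakly contained in $\ell^2(H)$. Hence $\|M_\mu\|\leq\lim\PP[Z_{2n}=1]^{1/2n}$, and the reverse inequality is clear. If $H=\Out(F_N)$, there is one orbit for each rank.
\end{proof}

\section{Actions with no rate}\label{counter}

We now prove Theorem \ref{norate}. We construct a set $\calN\subsetneq F$ whose probability oscillates, and realize it twice as the set of non-contracting elements. Coning off aperiodic positive words to obtain an acylindrical action is an idea of Kapovich \cite{Kap}.

\subsection{The set \texorpdfstring{$\calN$}{N}}
Let $b,a_1,\dots,a_{24}$ be the basis of $F$, and let $\calT$ be its Cayley tree. The spectral radius of the walk is $\rho=7/25$, and $\PP[Z_n=g]\leq\rho^n$ for all $g$ \cite{Kes}.

Let $c_m$ be the number of square-free positive words of length $m$ in $a_1,\dots,a_{24}$. We have $c_{m+1}\geq22c_m$, by the following known induction (see \cite{Ros}). If adding a letter to a square-free word creates a square $vv$, the result is determined by its square-free prefix of length $m+1-|v|$. So $c_{m+1}\geq24c_m-\sum_{j\leq m}c_j\geq22c_m$.

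Given even integers $2\leq n_1<n_2<\cdots$, let $W_j$ be the set of words $bw$, with $w$ such a square-free word of length $n_j-1$. Let $\calN_j$ be the set of conjugates of integer powers of the words in $W_1\cup\dots\cup W_j$, and let $\calN=\bigcup\calN_j$. Then
$$\PP[Z_{n_j}\in\calN]\geq22^{n_j-1}/50^{n_j}.$$

If $Z_n\neq1$, the walk visits the axis of $Z_n$ in $\calT$ by time $n$. So the product of some cyclic permutation of the steps is cyclically reduced. The set $\calN_j$ has $O_j(n)$ cyclically reduced elements of length at most $n$. Hence $\PP[Z_n\in\calN_j]\leq C_jn^2\rho^n$ for some $C_j$. Choose $n_{j+1}$ inductively so that this bound is at most $(\rho+1/j)^n$ for $n=n_{j+1}-2$. At that time the walk cannot reach $\calN\setminus\calN_j$. Since also $1\in\calN$, we conclude that
$$\liminf\PP[Z_{2n}\in\calN]^{1/2n}=7/25,\qquad\limsup\PP[Z_{2n}\in\calN]^{1/2n}\geq11/25.$$

Let $\calL$ consist of the non-empty subwords of positive and negative powers of the words in $\bigcup W_j$. It contains all the letters. An \emph{$\calL$-segment} is a segment of $\calT$ labelled by a word in $\calL$. We need the following property.
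\begin{enumerate}
\item[$(**)$] If $vv\in\calL$, then $v$ is a power of a cyclic permutation of a word in $\bigcup W_j$. In particular all non-zero powers of $v$ are in $\calL$.
\end{enumerate}
Indeed, let $vv$ be a subword of a positive power of $w\in W_j$. By square-freeness $v$ contains $b$. The occurrences of $b$ are $n_j$ letters apart, so $n_j$ divides $|v|$. Negative powers are symmetric.

It follows from $(**)$ that, if $g\notin\calN$ has cyclic reduction $v$, then the $\calL$-segments in the axis of $g$ have length less than $2|v|$.

\subsection{The acylindrical action}
Let $X$ be the Cayley graph of $F$ with respect to $\calL$, with metric $d$. For a segment $I=[x,y]$ of $\calT$, write $\|I\|=d(x,y)$. Free reduction of a product leaves a subword of each factor. So $\|I\|$ is the least number of $\calL$-segments into which $I$ can be cut. In particular $\|\cdot\|$ is monotone under inclusion, and additive up to an error of $1$ when a segment is cut in two.

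The distances between any four vertices therefore differ by at most $2$ from a tree metric, so $X$ is hyperbolic. Elements of $\calN$ have bounded orbits, and the others are loxodromic by the consequence of $(**)$ above.

To check acylindricity, fix an integer $q\geq 1$ and a segment $I=[x,y]$ with $\|I\|\geq10q+7$. Choose $x',y'\in I$ with $d(x,x')=d(y,y')=q+1$, and let $I'=[x',y']$, so that $\|I'\|>8q+4$. Let $t_0$ be the least period of the label of $I'$. A subsegment of $I'$ of length $2t_0$ is labelled by a square. It is not an $\calL$-segment, since otherwise $(**)$ would give $\|I'\|=1$.

Suppose that $g\neq1$ moves both $x$ and $y$ by at most $q$. By monotonicity, $[x,gx]$ and $[y,gy]$ miss $I'$. So $gI$ contains $I'$ with the same orientation. Thus $g^{-1}I'$ is obtained by shifting $I'$ along $I$ by some $t\neq0$, and $t$ determines $g$. As $d(x,g^{-1}x')\leq2q+1$, we have $\|[x',g^{-1}x']\|\leq2q+1$. The label of the segment $I'\cup g^{-1}I'$ has period $|t|$, so each of its subsegments $I''$ of length at most $|t|$ has $\|I''\|\leq4q+2$.

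Consequently $I'$ is longer than $2|t|$, and $t_0$ divides $t$ by the Fine--Wilf periodicity theorem. For $I''\subseteq I'$ of length $|t|$ we also have $\|I''\|\geq|t|/2t_0$. Hence $|t|\leq(8q+4)t_0$, and there are at most $16q+8$ choices for $g$.

So the action is acylindrical. By \cite[Theorem 1.2]{Sis}, its non-contracting elements are exactly those of $\calN$.

\subsection{The \texorpdfstring{$CAT(0)$}{CAT(0)} action}
Let $Y\subseteq\calT\times\calT$ be the union of the sets $I\times I$ over all $\calL$-segments $I$, with its path metric. This is a locally finite square complex, on which the diagonal action of $F$ is free and proper. It contains the diagonal, and deformation retracts onto it by sliding the second coordinate towards the first. Its vertex links are simple bipartite graphs. Hence $Y$ is $CAT(0)$. Moreover, $Y$ is locally convex in $\calT\times\calT$ away from its vertices.

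Let $g\neq1$ have axis $A$ in $\calT$. The diagonal $\gamma$ of $A\times A$ is an axis of $g$ in $Y$. If $g\in\calN$, then $Y$ contains the flat $A\times A$, so $g$ does not have rank one.

Now let $g\notin\calN$ have cyclic reduction $v$, and suppose that $\gamma$ bounds a half-flat. For all but countably many $s>0$, the line at distance $s$ from $\gamma$ in the half-flat misses the vertices of $Y$. It is then a local geodesic, and so a geodesic, of $\calT\times\calT$. Being parallel to $\gamma$, it lies in $A\times A$. But every point of $(A\times A)\cap Y$ is within $2|v|$ of $\gamma$ in $Y$, a contradiction for large $s$. So $g$ has rank one.

By \cite[Theorem 1.1]{Sis}, the non-contracting elements are again exactly those of $\calN$. This proves Theorem \ref{norate}.\qed

\section*{Appendix: Non-symmetric measures}

Let $G$ be free on $a,b,c$, regarded as hyperbolic relative to $\langle a\rangle$, and take $k=1$. The point mass at $b$ has $r(\mu)=1$ and $p_n=0$, so $r(\mu)$ need not be the rate.

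The rate of return need not be the rate either. Choose disjoint sets $I_l$ of positive integers with $|I_l|=10^{l+1}$, for $l\geq1$, and set
$$\mu(b)=\frac12,\qquad\mu(b^{-l}c^iac^{-i})=\frac1{2l(l+1)|I_l|}\quad(i\in I_l).$$
Taking $l$ steps equal to $b$, followed by a step indexed by $I_l$, gives a conjugate of $a$. Hence $\liminf p_n^{1/n}\geq1/2$.

Suppose now that $Z_n$ fixes a coset $\omega$ of $\langle a\rangle$. The letter $a$ only appears with positive exponent. By the normal form in $\langle a\rangle*\langle b,c\rangle$, the steps are then a cyclic permutation of $j$ repetitions of one block as above, with $n=j(l+1)$. So $Z_n=b^{-m}c^ia^jc^{-i}b^m$ for some $0\leq m\leq l$, and $\omega=b^{-m}c^i\langle a\rangle$. Thus $\omega$ and $n$ determine all the steps, and $\PP[Z_n\omega=\omega]\leq|I_l|^{-j}=10^{-n}$.

\end{document}
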